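\documentclass[11pt]{amsart}

\swapnumbers
\usepackage{amssymb,amsfonts}

\title[A short proof of the congruence criterion]{A short proof of the
  congruence criterion for power operations in Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\sm}{\wedge}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
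\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
  We give a short proof of Rezk's congruence criterion for power
  operations in Morava $E$-theory, at all heights and primes, and
  including odd degrees.  The only calculation in $E$-theory which it
  uses is that of $E^*BC_p$.  In particular, it does not depend on the
  theorems of Strickland and Kashiwabara about symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of Rezk's congruence criterion
\cite[Theorem A]{Rez09}.  The criterion says that, in the absence of
$p$-torsion, all power operations in Morava $E$-theory can be
recovered from the additive ones and a single congruence.  We will see
that both the criterion and the facts needed to state it follow from
one exact sequence for the symmetric group $\Sigma_p$.

\subsection{The congruence criterion}

Fix a formal group of height $1\leq n<\infty$ over a perfect field of
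characteristic $p$, with Morava $E$-theory $E$.  The homotopy groups
of a $K(n)$-local commutative $E$-algebra form an algebra for a monad
$\T$ on $E_*$-modules, built from extended powers
(\S\ref{subsec:monad}).  The additive operations in degree $0$ form a
ring $\Gamma$.  Every $\T$-algebra has an underlying \emph{graded
$\Gamma$-algebra}: a graded commutative $E_*$-algebra on which
$\Gamma$ acts from the right, subject to Cartan formulas
(\S\ref{subsec:cartan}).  The question is which graded
$\Gamma$-algebras arise in this way.

\begin{exam}
For $p$-adic $K$-theory, $\Gamma=\Z_p[\psi]$, where $\psi$ is the
$p$th Adams operation.  In degree $0$ a $\T$-algebra has a further
operation $\theta$, with $\psi(b)=b^p+p\theta(b)$.  Thus $\psi$ must
lift Frobenius.  For torsion free rings this is the only constraint,
which is the $p$-typical form of Wilkerson's theorem on
$\lambda$-rings \cite{Wil82}.
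\end{exam}

In general the role of $\psi$ is played by an element
$\sigma\in\Gamma$, well defined modulo $p$ (\S\ref{subsec:frobenius}).
The \dfn{congruence condition} on a graded $\Gamma$-algebra $B$ is the
requirement that
\[
b\cdot\sigma\equiv b^p \mod pB \qquad\text{for all $b\in B_0$.}
\]

\begin{thma}[Rezk]
Let $B$ be a graded $\Gamma$-algebra with no $p$-torsion.  Then $B$
underlies a $\T$-algebra if and only if the congruence condition holds
in $B$.  In that case the $\T$-algebra structure is unique.
\end{thma}

The proof is given in \S\ref{sec:proof}.

\subsection{Outline of the proof}

The monad is a sum $\T=\bigoplus_m\T_m$ of functors, indexed by
\dfn{weight}.  By the transfer, $\T_{dp}$ is a \emph{natural} retract
of the composite $\T_d\T_p$.  We use this in two ways.

First, the primitives of $\T_d\T_p$ are obtained by composing those of
$\T_d$ with those of $\T_p$ \eqref{lemma:chain}.  So any property of
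additive operations which passes to composites and retracts can be
checked in weight $p$.  This shows at once that $\Gamma$ is free over
$E_0$, and that it is also the ring of additive operations in odd
degree \eqref{prop:primitives}.

Second, all operations are generated by products, by $\Gamma$, and by
an operation $\theta$ with $p\theta(b)=b\cdot\sigma-b^p$
\eqref{prop:generation}.  Let $F$ be finite free.  After inverting $p$
the operation $\theta$ is redundant, and we find that any map $F\ra B$
extends to a map $\T F\ra B[1/p]$ of graded $\Gamma$-algebras.  The
congruence condition forces it to land in $B$, and these extensions
assemble to the structure map $\T B\ra B$.

\subsection{The work of Rezk and Strickland}

The theorem and the objects in it come from \cite{Rez09}, which builds
on work of Ando, Hopkins, and Strickland.  The proof given there is
the only earlier one known to us.  It has four ingredients.
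\begin{enumerate}
\item The freeness of $\Gamma$ is deduced from Strickland's theorem
  \cite{Str98} that $E^0B\Sigma_{p^k}$ modulo transfers is free
  \cite[\S6]{Rez09}.
\item Odd degrees are handled using the theorem of Kashiwabara
  \cite{Kas98} and Strickland that $\T E_*$ is polynomial, a bar
  spectral sequence, and Strickland's results on Euler classes
  \cite[\S7]{Rez09}.
\item A $\T$-algebra structure on $B\otimes\Q$ is produced using
  cofree $\T$-algebras and the structure theory of Hopf algebras
  \cite[\S\S4, 7, 8]{Rez09}.
\item A transfer argument, which Rezk traces to McClure
  \cite[Ch.\ IX]{BMMS86}, reduces integrality to weight $p$
  \cite[\S\S9, 10]{Rez09}.
\end{enumerate}
We keep the idea of (4), which appears here as
\eqref{prop:generation}.  The induction of \S\ref{sec:primitives}
replaces (1) and (2), and (3) is replaced by the elementary
\eqref{prop:rational}.  Stapleton \cite{Sta26} has recently shortened
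the proof of the freeness theorem in (1).  His argument starts from
the polynomiality theorem and $K(n)$-local ambidexterity, neither of
which is needed here.

We have some further debts.  The proofs of \eqref{lemma:weight-p}(1)
and \eqref{prop:finite-free} are rearranged from \cite[\S3]{Rez09}.
Lemma \ref{lemma:chain} is a counterpart for primitives of the chain
rule for linearizations in \cite[\S5]{Rez17}, which is related to work
of Johnson and McCarthy \cite{JM04}.  The operation $\theta$ is
implicit in \cite[\S10]{Rez09}, and a canonical choice is given in
\cite{Sta19}.  Building a free object by adjoining divided Frobenius
differences is familiar from $\delta$-rings; compare the
amplifications of Borger and Wieland \cite{BW05}.

From \cite{Rez09} we take only definitions, which are recalled below.
We do not reprove Strickland's theorems themselves, nor do we treat
the description of $\Gamma$-algebras by formal groups
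\cite[Theorem B]{Rez09}, which rests on them.

\subsection{Prerequisites and conventions}
\label{subsec:conventions}

Write $L$ for $K(n)$-localization.  The spectrum $E$ is a complex
orientable commutative ring spectrum \cite{GH04}, with
$E_*=E_0[u^{\pm1}]$, where $|u|=2$ and $E_0$ is a torsion free local
$\Z_{(p)}$-algebra.  Besides the formal properties of extended powers
and transfers, we use two standard facts.
\begin{enumerate}
\item[(a)] The module $E^*BC_p\approx E^*[\![t]\!]/([p](t))$ is
  finitely generated, free, and concentrated in even degrees
  \cite[\S5]{HKR00}.
\item[(b)] If $Z$ is a spectrum and $E^*Z$ is finitely generated and
  free, then $\pi_*L(E\sm Z)$ is its $E_*$-linear dual
  \cite[\S8]{HS99}.
\end{enumerate}

Modules over $E_*$ are $\Z$-graded, algebras are graded commutative,
and unmarked tensor products are over $E_*$.  The letter $F$ always
denotes a \dfn{finite free} (finitely generated free) $E_*$-module.
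Using periodicity, we always choose bases in degrees $0$ and $-1$, and
we write $\gen{x_1,\dots,x_r}$ for the module with basis
$x_1,\dots,x_r$.  Retracts of finite free modules are finite free.
The functor $\pi_*$ is an equivalence from the homotopy category of
$E$-modules with finite free homotopy to the category of finite free
$E_*$-modules.

\section{Extended powers}
\label{sec:extended}

In this section we make the one topological calculation of the paper,
and recall the monad $\T$.

\subsection{The functors $\T_m$}

For an $E$-module $X$ let $\PP_mX=L((X^{\sm_Em})_{h\Sigma_m})$.  If
$F=\pi_*X$ is finite free, put $\T_mF=\pi_*\PP_mX$.  Thus $\T_0F=E_*$
and $\T_1F=F$.

We recall the usual structure on extended powers
\cite[Chs.\ I, II]{BMMS86}.  The subgroups
$\Sigma_i\times\Sigma_j\subseteq\Sigma_{i+j}$ and
$\Sigma_m^d\rtimes\Sigma_d\subseteq\Sigma_{dm}$ give \dfn{product}
maps $\PP_iX\sm_E\PP_jX\ra\PP_{i+j}X$ and \dfn{composition} maps
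$\mu\colon\PP_d\PP_mX\ra\PP_{dm}X$.  There is a \dfn{binomial formula}
\[
\PP_m(X\vee X')\approx\bigvee_{i+j=m}L(\PP_iX\sm_E\PP_jX'),
\]
under which the diagonal $X\ra X\vee X$ induces the transfers to the
subgroups $\Sigma_i\times\Sigma_j$.  The diagonal
$S^1\ra(S^1)^{\sm m}$ induces a \dfn{suspension} map
$e\colon\Sigma\PP_mX\ra\PP_m\Sigma X$ for $m\geq1$.  The suspension
map of $\PP_d\PP_m$, defined by the same diagonal, is
$\PP_d(e)\circ e$.  Finally, we write
$\tau\colon\T_pF\ra F^{\otimes p}$ for the transfer from $\Sigma_p$ to
the trivial group.

\begin{lemma}\label{lemma:transfer}
Let $Z$ be an $E$-module with an action of a finite group $G$, and let
$H\subseteq G$ have index prime to $p$.  Then the composite
$Z_{hG}\ra Z_{hH}\ra Z_{hG}$ of transfer and projection is an
equivalence.  In particular:
\begin{enumerate}
\item If $p\nmid m$, the product $\T_{m-1}F\otimes F\ra\T_mF$ is split
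  surjective, and the transfer in the other direction is injective.
\item The map $\mu\colon\PP_d\PP_pX\ra\PP_{dp}X$ has a section $s$
  which is natural in $X$.  Both $\mu$ and $s$ commute with
  suspension.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite is induced by smashing $Z$ with the stable $G$-map
$S^0\ra G/H_+\ra S^0$, whose underlying degree $[G:H]$ is a unit in
$E_0$.  So it is an equivalence, and the projection has a section
which is natural in $Z$.  This applies to $\Sigma_{m-1}\subseteq
\Sigma_m$ when $p\nmid m$.  It applies to
$\Sigma_p^d\rtimes\Sigma_d\subseteq\Sigma_{dp}$ because
$v_p((dp)!)=d+v_p(d!)$.  Compatibility with suspension is naturality
for the equivariant map
$\Sigma(X^{\sm_Edp})\ra(\Sigma X)^{\sm_Edp}$.
\end{proof}

\subsection{Weight $p$}

When $p=2$, the sequence in the next lemma comes from the classical
cofiber sequence
$\mathbb{RP}^\infty_{-1}\ra\mathbb{RP}^\infty_+\ra S^0$.

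\begin{lemma}\label{lemma:weight-p}
\leavevmode
\begin{enumerate}
\item The module $\T_p\gen{x}$ is finite free, and is concentrated in
  degrees of the same parity as $x$.
\item There is an exact sequence
\[
0\ra\Sigma\T_p(\Sigma^{-1}E_*)\xra{e}\T_p(E_*)\xra{\tau}E_*\ra0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar\rho\subset\mathbb{R}^p$ be the representation of
$G=\Sigma_p$ on vectors with coordinate sum zero.

(1) Let $q=|x|\in\{0,-1\}$.  By \eqref{lemma:transfer},
$\PP_p\Sigma^qE$ is a retract of $\Sigma^qL(E\sm BC_p^{q\bar\rho})$.
By fact (b) of \S\ref{subsec:conventions}, it is enough to see that
the cohomology of the Thom spectrum $BC_p^{q\bar\rho}$ is finite free
and even.  If $q=0$ this is fact (a).  If $p$ is odd, then
$\bar\rho|_{C_p}$ has a complex structure and we apply the Thom
isomorphism.  If $p=2$ and $q=-1$, the Thom isomorphism for
$2\bar\rho$ lets us replace $-\bar\rho$ by $\bar\rho$.  The Thom space
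of $\bar\rho$ is $\mathbb{RP}^\infty$, whose reduced cohomology is a
summand of $E^*BC_2$.

(2) Let $Y$ be the unit sphere of $\bar\rho$.  Choose a free orbit
$G\subseteq Y$, and a finite $G$-CW structure in which it consists of
vertices.  Dualizing $Y_+\ra S^0\ra S^{\bar\rho}$ gives a cofiber
sequence
\[
S^{-\bar\rho}\ra S^0\ra D(Y_+).
\]
The functor $L((E\sm{-})_{hG})$ carries the first map to $e$, and
carries the composite $S^0\ra D(Y_+)\ra D(G_+)$ to $\tau$.

We claim that $D(Y_+)_{hG}\ra D(G_+)_{hG}\approx S^0$ is a $p$-local
equivalence.  The stabilizers of points of $Y$ are products of
symmetric groups on fewer than $p$ letters, so have order prime to
$p$.  The cellular cochains $C^*(Y;\Z_{(p)})$ are therefore projective
over $\Z_{(p)}[G]$.  Hence their coinvariants compute the $p$-local
homology of $D(Y_+)_{hG}$, and the norm identifies these with the
invariants $C^*(Y/G;\Z_{(p)})$.  The same holds for the free orbit, so
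on homology our map is the restriction from $H^*(Y/G;\Z_{(p)})$ to a
point.  But $Y/G\approx\{y\in Y\mid y_1\leq\dots\leq y_p\}$ is a
simplex.  Both spectra are bounded below, and the claim follows.

Thus $\Sigma\PP_p\Sigma^{-1}E\xra{e}\PP_pE\xra{\tau}E$ is a cofiber
sequence.  All three terms have even homotopy by (1), so the long
exact sequence breaks up as stated.
\end{proof}

\begin{prop}\label{prop:finite-free}
Each $\T_mF$ is finite free.
\end{prop}
\begin{proof}
Induct on $m$, for all $F$ at once; the case $m=0$ is clear.  If
$p\nmid m$, then $\T_mF$ is a retract of $\T_{m-1}F\otimes F$.  If
$m=p$, the binomial formula reduces us to lower weights and
\eqref{lemma:weight-p}(1).  If $m=dp$ with $d>1$, then $\T_mF$ is a
retract of $\T_d(\T_pF)$.
\end{proof}

\subsection{The monad $\T$}
\label{subsec:monad}

Put $\T F=\bigoplus_{m\geq0}\T_mF$.  The binomial formula now reads
$\T(F\oplus F')\approx\T F\otimes\T F'$, so the algebra $\T F$ has a
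coproduct induced by the diagonal of $F$.  For an arbitrary
$E_*$-module $M$ one sets
\[
\T M=\colim_{F\ra M}\T F.
\]
The index category has finite sums, so any finite subset of $\T M$
comes from a single $\T F$.  The inclusion of $\T_1$, together with
the product and composition maps, makes $\T$ a monad; this is the
definition of \cite[\S4]{Rez09}.  Its algebras are the models of the
algebraic theory whose operations are the elements of the modules
$\T F$.

If $R$ is a $K(n)$-local commutative $E$-algebra, then $\pi_*R$ is a
$\T$-algebra.  Hence so is $R^*Y$, naturally in the space $Y$.  If
$R=L\bigvee_m\PP_mX$ is free on $X$ and $\pi_*X=F$, then the
$\T$-algebra map $\T F\ra\pi_*R$ is injective, as one sees by
projecting $R$ to each $\PP_mX$.

\section{Primitives}
\label{sec:primitives}

In this section we carry the information in \eqref{lemma:weight-p} to
all weights.  This is the step which takes the place of Strickland's
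theorems.

\subsection{The primitives of a functor}

Let $\Phi$ be a functor from finite free modules to $E_*$-modules.
Call $a\in\Phi F$ \dfn{primitive} if
\[
\Phi(f+g)a=\Phi(f)a+\Phi(g)a
\qquad\text{for all $f,g\colon F\ra F'$.}
\]
It is enough to test this on the two inclusions
$i_1,i_2\colon F\ra F\oplus F$.  The primitives form an additive
subfunctor of $\Phi$, and are preserved by natural transformations.

Write $V_mF\subseteq\T_mF$ for the primitives of $\T_m$, and
$VF=\bigoplus_mV_mF$.  Thus $VF$ is the module of primitives for the
coproduct of $\T F$.  We have $V_0F=0$, and for $m\geq1$ the module
$V_mF$ is the joint kernel of the transfers to
$\Sigma_i\times\Sigma_{m-i}$ for $0<i<m$.

\begin{lemma}\label{lemma:prim-p}
Let $F=\gen{x}$.  Then $V_pF=\Ker[\tau\colon\T_pF\ra F^{\otimes p}]$.
The map $\tau$ is split surjective if $x$ is even, and zero if $x$ is
odd.
\end{lemma}
\begin{proof}
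For $0<i<p$, the map $\tau$ is the transfer to
$\Sigma_i\times\Sigma_{p-i}$ followed by the transfer from there to
the trivial group.  The latter is injective by \eqref{lemma:transfer},
which gives the first statement.  The even case is
\eqref{lemma:weight-p}(2).  In the odd case, $\tau$ lands in the
$\Sigma_p$-invariants of $F^{\otimes p}$.  These vanish, since
$F^{\otimes p}$ is torsion free and a transposition acts by $-1$.
\end{proof}

In particular $V_pF$ is a summand of $\T_pF$, so we may regard
$V_d(V_pF)$ as a submodule of $\T_d\T_pF$.

\begin{lemma}\label{lemma:chain}
For $F=\gen{x}$, the module of primitives of the composite functor
$\T_d\T_p$ at $F$ is $V_d(V_pF)$.
\end{lemma}
\begin{proof}
The maps $\T_p(f+g)$ and $\T_p(f)+\T_p(g)$ agree on $V_pF$, so the
elements of $V_d(V_pF)$ are primitive for $\T_d\T_p$.

For the converse, write $N=\T_pF$, $h=\T_p(i_1+i_2)$, and
$h_j=\T_p(i_j)$.  Suppose that $a\in\T_dN$ satisfies
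\[
\T_d(h)a=\T_d(h_1)a+\T_d(h_2)a.
\]
The two projections of $F\oplus F$ induce a map
$\pi\colon\T_p(F\oplus F)\ra N\oplus N$.  The composites $\pi h_1$ and
$\pi h_2$ are the two inclusions, and $\pi h$ is their sum.  Applying
$\T_d(\pi)$ to the equation therefore shows that $a\in V_dN$.

Since $V_d$ is additive, the equation now says that
$V_d(h-h_1-h_2)a=0$.  The nonzero components of $h-h_1-h_2$ are
transfers to the groups $\Sigma_i\times\Sigma_{p-i}$ with $0<i<p$, and
$\tau$ factors through each of these transfers.  Thus $V_d(\tau)a=0$.
As $\tau$ is zero or split surjective, the kernel of $V_d(\tau)$ is
$V_d(\Ker\tau)=V_d(V_pF)$.
\end{proof}

\begin{prop}\label{prop:primitives}
Let $m\geq1$.
\begin{enumerate}
\item The module $V_mF$ is a summand of $\T_mF$, and so is finite
  free.
\item If $F$ is concentrated in even degrees, or in odd degrees, then
  so is $V_mF$.
\item If $F$ is concentrated in odd degrees, then
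  $e\colon\Sigma V_mF\ra V_m\Sigma F$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Induct on $m$, for all $F$ at once.  By the additivity of $V_m$ and
the binomial formula, at each stage we may suppose that $F$ has rank
one.  The case $m=1$ is trivial.  If $m>1$ is prime to $p$, then
$V_m=0$ by \eqref{lemma:transfer}(1).  The case $m=p$ is
\eqref{lemma:weight-p} together with \eqref{lemma:prim-p}.

Let $m=dp$ with $d>1$.  The natural maps $\mu$ and $s$ preserve
primitives.  So by \eqref{lemma:chain}, the inclusion
$V_mF\subseteq\T_mF$ is a retract of the inclusion
\[
V_d(V_pF)\subseteq\T_d(V_pF)\subseteq\T_d(\T_pF).
\]
By the cases of weights $d$ and $p$, this inclusion splits, and
$V_d(V_pF)$ has the parity of $F$.  This proves (1) and (2).  Since
$\mu$ and $s$ commute with suspension, the map in (3) is a retract of
\[
\Sigma V_d(V_pF)\xra{e}V_d(\Sigma V_pF)\xra{V_d(e)}V_d(V_p\Sigma F).
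\]
Both maps are isomorphisms by induction, because $V_pF$ and $F$ are
odd.
\end{proof}

\section{The algebra of additive operations}
\label{sec:gamma}

In this section we recall the remaining terms in the statement of
Theorem A, and check, using \eqref{prop:primitives}, that they are
well defined.

\subsection{The ring $\Gamma$}

Let $B$ be a $\T$-algebra and let $|x|=q$.  An element
$\gamma\in\T\gen{x}$ of degree $q$ acts on $B_q$: we let
$b\cdot\gamma$ be the image of $\gamma$ under the $\T$-algebra map
sending $x$ to $b$.  This operation is additive for all $B$ exactly
when $\gamma$ is primitive.  So
\[
\Gamma=(VE_*)_0\qquad\text{and}\qquad
\Gamma^1=(V\Sigma^{-1}E_*)_{-1}
\]
are rings under composition, acting from the right on $B_0$ and
$B_{-1}$ respectively.  Each contains $E_0$ as its part of weight $1$.
By \eqref{prop:primitives}, $\Gamma$ is a free right $E_0$-module, and
$e\colon\Gamma^1\ra\Gamma$ is an $E_0$-linear bijection.

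Let $R$ be a $K(n)$-local commutative $E$-algebra, let $z\in\pi_0R$,
and let $\epsilon\in\tilde E^1S^1$ be the suspension of $1$.  For
$\gamma\in\Gamma^1$ we have
$(\epsilon z)\cdot\gamma=\epsilon\,(z\cdot e(\gamma))$ in $R^1S^1$.
Indeed, operations on $R^*S^1$ are defined using the diagonal of
$S^1$, so for $\gamma$ of weight $m$ both sides are represented by
\[
\Sigma\Sigma^{-1}E\xra{\Sigma\gamma}\Sigma\PP_m\Sigma^{-1}E\xra{e}
\PP_mE\xra{\PP_mz}\PP_mR\ra R.
\]
Taking $R$ free on $z$, we see that $e$ is a ring isomorphism.  As in
\cite[\S7]{Rez09}, we let $\Gamma$ act on $B_{-1}$ through $e^{-1}$.
The identity becomes
\begin{equation}\label{eq:suspension}
(\epsilon z)\cdot\gamma=\epsilon\,(z\cdot\gamma)
\qquad\text{for $\gamma\in\Gamma$.}
\end{equation}
Fix a basis $\{\gamma_j\}$ of $\Gamma$ over $E_0$.  By additivity of
$V$ and \eqref{prop:primitives}(2),
\begin{equation}\label{eq:basis}
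\text{$V\gen{x_1,\dots,x_r}$ is the free $E_*$-module on the elements
  $x_i\cdot\gamma_j$.}
\end{equation}

\subsection{Graded $\Gamma$-algebras}
\label{subsec:cartan}

Since $\T F$ and $VF$ are free, an element of
$\T\gen{x}\otimes\T\gen{y}$ which is primitive in each variable
separately lies in $V\gen{x}\otimes V\gen{y}$.  For $|x|=|y|=0$ and
$\gamma\in\Gamma$, this applies to $(xy)\cdot\gamma$.  Hence there is
a unique
$\Delta\gamma=\sum\gamma'\otimes\gamma''\in\Gamma\otimes_{E_0}\Gamma$
(the tensor product of right modules) with
$(xy)\cdot\gamma=\sum(x\cdot\gamma')(y\cdot\gamma'')$.  We write
$\sum\gamma'\otimes\gamma''\otimes\gamma'''$ for the iterated
coproduct.  Note that $E_0=E^0(\mathrm{pt})$ and
$\omega=\tilde E^0S^2=E_2$ are $\Gamma$-modules.

A \dfn{graded $\Gamma$-algebra} is an $E_*$-algebra $B$ with right
$\Gamma$-module structures on $B_0$ and $B_{-1}$, extending their
$E_0$-module structures, such that $E_0\ra B_0$ is $\Gamma$-linear and
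the \dfn{Cartan formulas} hold:
\begin{align*}
(ab)\cdot\gamma&=\sum(a\cdot\gamma')(b\cdot\gamma'')
&&\text{for $a\in B_0$, and $b\in B_0$ or $B_{-1}$,}\\
(abw)\cdot\gamma&=\sum(a\cdot\gamma')(b\cdot\gamma'')(w\cdot\gamma''')
&&\text{for $a,b\in B_{-1}$ and $w\in\omega$.}
\end{align*}
This is the definition of \cite[\S\S2, 7]{Rez09} written out in
elements: the pair $\{B_0,B_{-1}\}$ is a commutative monoid for the
$\omega$-twisted tensor product of $\Z/2$-graded $\Gamma$-modules.

\begin{prop}\label{prop:forgetful}
Every $\T$-algebra is naturally a graded $\Gamma$-algebra.
\end{prop}
\begin{proof}
The unit $E_*=\T(0)\ra B$ is a map of $\T$-algebras, and the Cartan
formula for $a,b\in B_0$ holds by definition.  For the two cases with
$|b|=-1$ we may take $B=\T\gen{a,b}$.  Both sides are then primitive
in each variable, and so lie in $V\gen{a}\otimes V\gen{b}$.

Let $R$ be the free $K(n)$-local commutative $E$-algebra on classes
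$y,z$ of degree $0$, and let $\epsilon_1,\epsilon_2$ be the two
pullbacks of $\epsilon$ to $S^1\times S^1$.  Define a $\T$-algebra map
$B\ra R^*(S^1\times S^1)$ by sending $b$ to $\epsilon_2z$, and $a$ to
$y$ or $\epsilon_1y$ according to its degree.  By
\eqref{eq:suspension}, it sends $(a\cdot\gamma_i)(b\cdot\gamma_j)$ to
$(y\cdot\gamma_i)(z\cdot\gamma_j)$ multiplied by $\epsilon_2$ or
$\epsilon_1\epsilon_2$.  These images are linearly independent, since
$\T\gen{y,z}$ injects into $\pi_*R$.  So it suffices to check the
formulas in $R^*(S^1\times S^1)$.

There the first follows from
$(\epsilon_2yz)\cdot\gamma=\epsilon_2((yz)\cdot\gamma)$ and the degree
$0$ formula.  For the second, apply the degree $0$ formula to the
product of $y$, $z$, and $\epsilon_1\epsilon_2w$.  The result is as
required, because $w\mapsto\epsilon_1\epsilon_2w$ is $\Gamma$-linear:
up to sign, it is induced by the collapse $S^1\times S^1\ra S^2$.
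\end{proof}

\begin{lemma}\label{lemma:cartan}
Let $W$ be a $\Gamma$-stable set of elements of degrees $0$ and $-1$
in a graded $\Gamma$-algebra.  The $E_*$-subalgebra $S$ generated by
$W$ is a $\Gamma$-subalgebra.  An $E_*$-algebra map from $S$ to a
graded $\Gamma$-algebra commutes with $\Gamma$ if it does so on $W$.
\end{lemma}
\begin{proof}
Every element of $S_0$ or $S_{-1}$ is obtained from $E_0$ and $W$ by
forming sums, and products of the kinds which occur in the Cartan
formulas.  Both claims follow by induction from those formulas.
\end{proof}

\subsection{The operations $\sigma$ and $\theta$}
\label{subsec:frobenius}

Let $|x|=0$.  We take $\sigma\in\Gamma$ to be any element of weight
$p$ which is congruent to $x^p$ modulo $p\T_p\gen{x}$.  Under the
duality $(\T_p\gen{x})_0\approx\Hom_{E_0}(E^0B\Sigma_p,E_0)$, this
says that $\sigma$ kills the transfer ideal and reduces modulo $p$ to
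the augmentation.  So $\sigma$ is precisely a representative of the
Frobenius class of \cite[\S10]{Rez09}.

By the double coset formula, $\tau(x^p)=p!$.  So by
\eqref{lemma:prim-p}, the possible choices are the elements
\[
\sigma=x^p+p\theta,\qquad\text{where $\theta\in(\T_p\gen{x})_0$ and
  $\tau(\theta)=-(p-1)!$.}
\]
Such elements exist because $\tau$ is onto, and any two agree modulo
$p\Gamma$.  Since $(p-1)!$ is a unit,
\begin{equation}\label{eq:splitting}
\T_p\gen{x}=V_p\gen{x}\oplus E_*\theta.
\end{equation}
Writing $\theta(b)$ for $b\cdot\theta$, in any $\T$-algebra $B$ we
have
\begin{equation}\label{eq:theta}
b\cdot\sigma=b^p+p\theta(b)\qquad\text{for $b\in B_0$.}
\end{equation}

\section{Free algebras}
\label{sec:free}

In this section we find generators for $\T F$, first integrally and
then after inverting $p$.

\begin{prop}\label{prop:generation}
Let $A$ be a $\T$-algebra, and $C\subseteq A$ a graded
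$\Gamma$-subalgebra with $\theta(C_0)\subseteq C_0$.  If a
$\T$-algebra map $f\colon\T F\ra A$ carries $F$ into $C$, then it
carries $\T F$ into $C$.  In particular, if $A=\T F$ and $C\supseteq
F$, then $C=\T F$.
\end{prop}
\begin{proof}
We show that $f(\T_mF)\subseteq C$ by induction on $m$, for all $F$
and $f$ at once.  This is clear for $m\leq1$.  If $p\nmid m$, then
$\T_mF$ is spanned by products of elements of lower weight, by
\eqref{lemma:transfer}(1).

If $m=p$, the binomial formula shows that $\T_pF$ is spanned by such
products and by the modules $\T_p\gen{x}$, for $x$ in a basis of $F$.
By \eqref{lemma:prim-p}, \eqref{eq:basis}, and \eqref{eq:splitting},
the module $\T_p\gen{x}$ is spanned by elements $x\cdot\gamma$ with
$\gamma\in\Gamma$, together with $\theta(x)$ if $x$ is even.  All of
these map into $C$.

If $m=dp$ with $d>1$, then the $\T$-algebra map
$f\mu\colon\T(\T_pF)\ra A$ carries $\T_pF$ into $C$.  By induction it
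carries $\T_d(\T_pF)$ into $C$.  But $\mu$ maps this module onto
$\T_mF$, by \eqref{lemma:transfer}(2).
\end{proof}

Write $\Sym$ for the free graded commutative $E_*$-algebra functor.

\begin{prop}\label{prop:rational}
The map $\Sym(VF)[1/p]\ra(\T F)[1/p]$ is an isomorphism.
\end{prop}
\begin{proof}
The subalgebra $S\subseteq\T F$ generated by $VF$ is a
$\Gamma$-subalgebra, by \eqref{eq:basis} and \eqref{lemma:cartan}.
Hence so is
\[
C=\{\,a\in\T F\mid\text{$p^ka\in S$ for some $k$}\,\}.
\]
By \eqref{eq:theta}, $C_0$ is closed under $\theta$.  Thus $C=\T F$ by
\eqref{prop:generation}, which proves surjectivity.

Injectivity is the usual independence of primitives in characteristic
zero.  For $d\geq1$, let $\Delta_d\colon\T F\ra(\T F)^{\otimes d}$ be
the iterated coproduct, followed by projection of each factor to
positive weights.  It kills products of fewer than $d$ primitives, and
sends a product $v_1\cdots v_d$ of primitives to the graded
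symmetrization of $v_1\otimes\dots\otimes v_d$.  Suppose that
$z_0+\dots+z_d$ lies in the kernel, where $z_i\in\Sym^i(VF)[1/p]$ and
$z_d\neq0$.  Then $d\geq1$, as $\T_0F=E_*$.  Since $VF$ is a summand
of $\T F$, applying $\Delta_d$ shows that the symmetrization of $z_d$
vanishes in $(VF)^{\otimes d}[1/p]$.  Projecting back to
$\Sym^d(VF)[1/p]$ gives $d!\,z_d=0$.  This is impossible, since
$E_0[1/p]$ contains $\Q$.
\end{proof}

\section{Proof of the congruence criterion}
\label{sec:proof}

In this section we deduce Theorem A from the following universal
property.

\begin{prop}\label{prop:universal}
Let $B$ be a $p$-torsion free graded $\Gamma$-algebra which satisfies
the congruence condition.  Every $E_*$-module map $f\colon M\ra B$
extends uniquely to a map $\T M\ra B$ of graded $\Gamma$-algebras.
\end{prop}
\begin{proof}
Suppose first that $M=F=\gen{x_1,\dots,x_r}$.  Since $\Gamma$ acts
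additively, $B[1/p]$ is a graded $\Gamma$-algebra, and it contains
$B$.  By \eqref{eq:basis} and \eqref{prop:rational}, there is a unique
$E_*$-algebra map $\phi\colon\T F\ra B[1/p]$ with
\[
\phi(x_i\cdot\gamma)=f(x_i)\cdot\gamma
\qquad\text{for all $i$ and all $\gamma\in\Gamma$.}
\]
This gives uniqueness.  By \eqref{lemma:cartan}, $\phi$ commutes with
$\Gamma$ on the subalgebra $S$ generated by $VF$.  It therefore does
so on $\T F$, every element of which has a $p$-power multiple in $S$.

Now $C=\phi^{-1}(B)$ is a $\Gamma$-subalgebra containing $F$.  If
$c\in C_0$, then by \eqref{eq:theta} and the congruence condition,
\[
\phi(\theta(c))=\frac{\phi(c)\cdot\sigma-\phi(c)^p}{p}\in B.
\]
So $C=\T F$ by \eqref{prop:generation}, and $\phi$ is the desired
extension.

For general $M$, extend each composite $F\ra M\ra B$ in this way.  The
extensions are compatible by uniqueness, and so define a module map
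$\T M\ra B$, which is the only possible extension of $f$.  It is a map
of graded $\Gamma$-algebras, because any finite subset of $\T M$ comes
from a single $\T F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The congruence condition is necessary by \eqref{eq:theta}.

Suppose that it holds.  By \eqref{prop:universal}, there is a unique
map $\alpha\colon\T B\ra B$ of graded $\Gamma$-algebras extending the
identity of $B$.  The two maps
\[
\alpha\circ\mu,\ \alpha\circ\T\alpha\colon\T(\T B)\ra B
\]
are maps of graded $\Gamma$-algebras, and both extend
$\alpha\colon\T B\ra B$.  By \eqref{prop:universal} they are equal, so
$\alpha$ is a $\T$-algebra structure on $B$.

The graded $\Gamma$-algebra structure which it induces is the given
one, since the surjection $\alpha$ is a homomorphism for both.
Finally, any $\T$-algebra structure inducing the given one is a map
$\T B\ra B$ of graded $\Gamma$-algebras extending the identity, and so
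equals $\alpha$.
\end{proof}

\end{document}
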